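\documentclass[reprint,amsmath,amssymb,aps,prd,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Quantum Critical Collapse Beyond the $s$-Wave:\\ A Universal State and a Casimir Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vacuum polarization has been argued to hide the naked singularity of critical collapse, on the basis of an $s$-wave truncation and a selected quantum state. We remove both restrictions. Inside the past light cone of a smooth, untrapped, continuously self-similar spherical collapse, in any dimension $D\geq3$, we prove that every Hadamard state of a massless scalar approaches a single self-similar state. For the Garfinkle spacetimes in $2+1$ dimensions we then sum all angular modes and obtain, on the light cone, the component of the stress tensor that controls trapping. It is a strictly positive Casimir stress to which the $s$-wave contributes nothing. At first order in backreaction it produces trapped circles at and below the classical threshold, far above the Planck length. We derive a universal law that replaces classical mass scaling. At the classical threshold it gives a mass proportional to $\hbar^{2/3}$, with a state-independent coefficient that we bound to within ten percent.
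\end{abstract}

\maketitle

\section{Introduction}

General relativity loses its predictive power wherever a singularity can be seen, and cosmic censorship~\cite{Penrose} asserts that collapse does not generically lead there. Critical collapse is its sharpest test. Tuning one parameter in smooth initial data produces a self-similar contraction that ends in a naked singularity~\cite{Choptuik,Review}. Since the contraction passes through every length scale, vacuum polarization cannot remain negligible, and one would like to know whether it favors a horizon.

Toma\v{s}evi\'c and Wu argued that it does~\cite{TW1,TW2}. In a two-dimensional $s$-wave theory, they found that regularity selects a quantum state whose stress tensor grows toward the singularity. Numerical horizon tracing then indicated a lowered threshold and a mass gap. This leaves open whether the full field theory selects a state, whether the omitted angular modes are small, and whether trapping sets in while all corrections are still perturbative.

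In this paper, we keep all angular modes and allow any Hadamard state. We first prove that a continuously self-similar (CSS) contraction erases the memory of the initial state, so that both the exponent and the profile of the quantum growing mode are universal. We then evaluate the relevant part of this profile for Einstein-scalar collapse in $2+1$ dimensions. The modes omitted from the $s$-wave theory turn out to supply the entire trapping effect on the light cone. Their sign favors a horizon, and the first-order backreaction can be integrated in closed form. Our statements about the state are exact on the fixed background. Those about trapping hold in linearized semiclassical gravity, the setting of~\cite{TW1,TW2}.

\section{Classical self-similar interiors}

We study the past light cone $\cH$ of the singularity together with its interior, and call this closed region $\cM$. In $D\geq3$ dimensions we take
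\be\label{metric}
ds^2=\ell^2e^{-2T}\left[e^{2\rho_0}(dx-\kappa x\,dT)\,dT+r_0^2\,d\Omega_{D-2}^2\right],
\ee
where $\rho_0$ and $r_0$ depend only on $x\in[0,1]$. The areal radius is $r=\ell e^{-T}r_0$. The coordinate $T$ labels outgoing light rays, and the singularity is at $T\to\infty$. The center is at $x=1$ and $\cH$ is at $x=0$. Ingoing rays peel away from $\cH$ as $x\propto e^{\kappa T}$. We will also use
\be\label{static}
x=e^{-2\kappa\eta},\qquad \tau=T+\eta,
\ee
for which $(dx-\kappa x\,dT)dT=\kappa x(-d\tau^2+d\eta^2)$.

We make three assumptions, none of which involves a field equation:
\begin{itemize}
\item[(a)] The light cone is non-degenerate, $\kappa>0$.
\item[(b)] The functions $\rho_0,r_0$ are smooth on $[0,1]$, with $r_0>0$ for $x<1$. At the center the metric is smooth in $\tau$ and in Cartesian coordinates of radius $\eta$.
\item[(c)] $r_0'<0$ for $0<x\leq1$.
\end{itemize}
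Since
\be
\Xi\equiv(\nabla r)^2=-4e^{-2\rho_0}r_0'\,(r_0-\kappa xr_0'),
\ee
the last condition says that no sphere strictly inside $\cH$ is trapped or marginally trapped.

Our main example is the Garfinkle family~\cite{Garfinkle}, which solves the Einstein-scalar equations with $D=3$ and $\Lambda=0$. For a positive integer $n$, it has $\kappa=1/2n$ and
\be\label{garf}
e^{2\rho_0}=2n\left(\frac{1+x^n}{2}\right)^{4(1-\kappa)},\qquad r_0=\frac{1-x^{2n}}{2},
\ee
with the classical scalar
\be\label{scalar}
\sqrt{8\pi G_N}\,f=\sqrt{1-\kappa}\left[T-2\ln\frac{1+x^n}{2}\right].
\ee
In the coordinates~\eqref{static} the metric is $\ell^2e^{-2\tau}$ times
\be
\cosh^{4(1-\kappa)}(\eta/2)\,(-d\tau^2+d\eta^2)+\sinh^2\!\eta\,d\theta^2,
\ee
so (a)--(c) hold. The member $n=4$, corrected perturbatively for $\Lambda<0$, matches the interior of numerical near-critical collapse~\cite{PC,JGC}. For this family
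\be\label{Xi0}
\Xi=x^{2n-1}\left(\frac{2}{1+x^n}\right)^{4(1-\kappa)}.
\ee
The light cone is therefore marginally trapped, and an arbitrarily small correction can decide whether trapped circles form.

\section{The quantum state}

\paragraph{\textbf{Regularity and universality.}}
Earlier work follows two routes. The $s$-wave approach of~\cite{TW1,TW2} has been extended to the exterior region~\cite{Wu1} and to large $D$~\cite{Wu2}; see also~\cite{LaiWen}. It gives explicit sources, but reduction and renormalization do not commute~\cite{FSZ}. Brady and Ottewill~\cite{BO} and Zahn~\cite{Zahn} instead keep the full field and derive the scaling of its stress tensor, assuming a self-similar state. Zahn constructs such states on the Hayward and Roberts spacetimes and outlines a generalization when the orbits of the homothety lie in Cauchy surfaces. He argues, without claiming a proof, that other states share the leading term. In $\cM$ the orbits are timelike, and we will establish both existence and universality there.

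Let $\psi$ be a massless, minimally coupled quantum scalar with two-point function $W$, and set $\nu=(D-2)/2$. We call a state \emph{regular} if, from some initial slice on, it is Hadamard~\cite{KW,Radzikowski} in a neighborhood of $\cM$ within a smooth extension of the metric across $\cH$.\footnote{The choice of extension is immaterial. One can interpolate in time between two extensions outside $\cH$. The Hadamard property propagates through the interpolation~\cite{FNW}, and nothing outside $\cH$ influences $\cM$.} Regular states need not be symmetric or Gaussian. The difference of two regular two-point functions is smooth on $\cM\times\cM$ and solves the wave equation in each argument.

Let $\Phi_a$ be the translation $T\to T+a$. Our first result is the following.

\emph{Under (a)--(c) there is exactly one regular two-point function $W_*$ with $\Phi_a^*W_*=e^{2\nu a}W_*$ for all $a$. Every regular state satisfies}
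\be\label{attractor}
e^{-2\nu a}\,\Phi_a^*W-W_*\longrightarrow0\qquad(a\to\infty),
\ee
\emph{uniformly with all derivatives on compact subsets of $\cM\times\cM$. Its renormalized stress tensor, in adapted coordinates, is}
\be\label{growth}
\langle T_{\mu\nu}\rangle=\hbar\,e^{(D-2)T}\left[T\,V_{\mu\nu}+F_{\mu\nu}+o(1)\right]
\ee
\emph{as $T\to\infty$, uniformly up to $\cH$. The tensors $V_{\mu\nu}$ and $F_{\mu\nu}$ depend neither on $T$ nor on the state, and $V_{\mu\nu}=0$ for odd $D$.}

We construct $W_*$, show that classical waves decay in scaled variables, and apply this decay to $W-W_*$. The last step follows the strategy used for Cauchy horizons in~\cite{HWZ}.

\paragraph{\textbf{Construction of the state.}}
For $\chi=r^\nu\psi$, the wave equation reads
\be\label{radial}
\left(\partial_\tau^2-\partial_\eta^2+Q-w^2\Delta_\Omega\right)\chi=0,
\ee
where $\Delta_\Omega$ is the Laplacian of the unit sphere and, with $Y=r_0^\nu$,
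\be\label{Q}
Q=\frac{\partial_\eta^2Y+2\nu\,\partial_\eta Y}{Y},\qquad w^2=\frac{\kappa x\,e^{2\rho_0}}{r_0^2}.
\ee
Choose a smooth $b(\eta)$ with $0\leq b'\leq1$ that is constant near the center and equals $\eta$ near $\cH$. Then $t=\tau-b(\eta)$ is smooth on $\cM$. With $L=\ell e^{-t}$, the metric
\be
\tilde g=L^{-2}g=A^2(-d\tau^2+d\eta^2)+R^2d\Omega_{D-2}^2
\ee
is static, and $\varphi=L^\nu\psi$ obeys
\be\label{KG}
(\tilde\Box-U)\varphi=0,\qquad \tilde\Box-U=L^{\nu+2}\,\Box\,L^{-\nu}.
\ee
The functions $A^2/x$, $R$ and $U$ depend only on $x$ and are smooth at $x=0$. Making $\tau$ imaginary with period $2\pi/\kappa$ therefore gives a smooth closed Riemannian manifold, on which $\sqrt x$ is a polar radius.

The potential $U$ may have either sign, so we must check that the Euclidean operator $-\tilde\Delta+U$ is positive. Its lowest eigenvalue $\lambda_0$ is simple, and the eigenfunction $\varphi_0>0$ shares the symmetries of the manifold. Hence $\chi_0=R^\nu\varphi_0$ satisfies
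\be
(-\partial_\eta^2+Q)\chi_0=\lambda_0A^2\chi_0,
\ee
while Eq.~\eqref{Q} gives $(-\partial_\eta^2+Q)Y=2\nu\,\partial_\eta Y$. The Wronskian of $\chi_0$ and $Y$ is $O(\eta^{2\nu})$ at the center and $O(x)$ at $\cH$. Integration by parts yields
\be\label{positive}
\lambda_0\int_0^\infty A^2\chi_0Y\,d\eta=2\nu\int_0^\infty\chi_0\,\partial_\eta Y\,d\eta.
\ee
The right side is positive by (c). Thus the absence of trapped spheres implies $\lambda_0>0$.

Now replace $L$ by $L\varphi_0^{-1/\nu}$, keeping the same notation. Smoothness at $\cH$ is preserved, because a smooth rotation-invariant function on a plane is a smooth function of the squared radius. By Eq.~\eqref{KG}, the new potential is
\be
U=\lambda_0\,\varphi_0^{-2/\nu}>0.
\ee
In the Kruskal coordinates $u=e^{\kappa T}$ and $v=-xe^{-\kappa T}$,
\be
\tilde g=-\frac{A^2}{\kappa^2x}\,du\,dv+R^2d\Omega_{D-2}^2,\qquad x=-uv.
\ee
Extend the coefficients and $U$ smoothly to slightly negative $x$, and allow both signs of $u$. This gives a globally hyperbolic spacetime with the compact Cauchy surface $u+v=0$. It has a static bifurcate Killing horizon of surface gravity $\kappa$ and the wedge reflection $(u,v)\to(-u,-v)$.

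On such a spacetime, for a positive potential sharing these symmetries, Sanders~\cite{Sanders} proved that the Hartle-Hawking state~\cite{HH} exists. It is quasi-free, Killing invariant, Hadamard across the horizon, and thermal at temperature $\kappa/2\pi$ in each wedge. On the static Cauchy surface its two-point function $\tilde W$ is $\hbar$ times the Green function of $-\tilde\Delta+U$. We set
\be\label{Wstar}
W_*(X,X')=L(X)^{-\nu}L(X')^{-\nu}\,\tilde W(X,X').
\ee
The rescaling preserves positivity and the wavefront set, and it maps the commutator of $\varphi$ to that of $\psi$. Since $\Phi_a^*L=e^{-a}L$, the state is regular and self-similar.

\paragraph{\textbf{Decay of classical waves.}}
We claim that every solution of Eq.~\eqref{KG} that is smooth on $\cM\cap\{t\geq0\}$ tends to zero with all derivatives as $t\to\infty$. Its Killing energy on a slice of constant $t$ is
\begin{align}
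E=\frac12\int\Big[&(1-b'^2)(\partial_\tau\varphi)^2+(\partial_\eta\varphi+b'\partial_\tau\varphi)^2\nonumber\\
&+A^2\big(R^{-2}|\nabla_\Omega\varphi|^2+U\varphi^2\big)\Big]R^{2\nu}d\eta\,d\Omega.
\end{align}
It decreases by the flux through $\cH$, a positive multiple of $\int(\partial_T\varphi)^2\,dT\,d\Omega$. Since $U>0$, the energy controls $\int\chi^2\,dx\,d\Omega$. The same holds for every $\partial_T^i\Delta_\Omega^k\chi$, as these are also solutions. Away from $\cH$, including the center, the spatial part of Eq.~\eqref{KG} is elliptic. Elliptic regularity then bounds all derivatives of $\varphi$ there, uniformly in time.

Near $\cH$ we use a red-shift estimate of the type introduced in~\cite{DR}. Write Eq.~\eqref{radial} in the coordinates $(T,x)$ and differentiate it. For $\chi_j=\partial_x^j\chi$ with $j\geq1$,
\be
(\partial_T+\kappa x\partial_x+j\kappa)\chi_j=\partial_x^{j-1}\left[\frac{Q-w^2\Delta_\Omega}{4\kappa x}\,\chi\right],
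\ee
where $Q/x$ and $w^2/x$ are smooth. Multiply by $\chi_j$ and integrate over the sphere and over $0\leq x\leq x_0$, with $x_0<1$. The boundary term at $x_0$ has a favorable sign, so the $L^2$ norms satisfy
\be\label{redshift}
\frac{d}{dT}\|\chi_j\|+\left(j-\tfrac12\right)\kappa\|\chi_j\|\leq C\sum_{i=0}^{j-1}\|(1-\Delta_\Omega)\partial_x^i\chi\|.
\ee
Apply this to all $\partial_T^i\Delta_\Omega^k\chi$ and use induction on $j$. With Sobolev embedding, it bounds every derivative of $\varphi$ up to $\cH$.

Any sequence of translates $\Phi_a^*\varphi$ with $a\to\infty$ thus has a subsequence converging in $C^\infty$. The limit $\varphi_\infty$ is a solution for all real $T$, and its derivatives are bounded. It suffices to show that it vanishes. The total flux of $\varphi$ through $\cH$ is finite, so $\partial_T\varphi_\infty=0$ on $\cH$.

Let $\xi$ be one spherical-harmonic component of $R^\nu\partial_T\varphi_\infty$. It vanishes at $x=0$, so $\|\xi\|\leq x_0\|\partial_x\xi\|$. Integrating Eq.~\eqref{redshift} with $j=1$ from $T=-\infty$ gives
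\be
\sup_T\|\partial_x\xi\|\leq C'x_0\sup_T\|\partial_x\xi\|,
\ee
where $C'$ depends on the harmonic but stays bounded as $x_0\to0$. Hence $\xi$ vanishes for small $x$ and all $T$. It then vanishes everywhere, by uniqueness for the $1+1$-dimensional equation~\eqref{radial} with $\eta$ as the evolution variable.

The limit $\varphi_\infty$ is therefore static. Multiply Eq.~\eqref{KG} by $\varphi_\infty A^2R^{2\nu}$ and integrate over $\eta$ and the sphere. The boundary term is $O(x)$, and $U>0$ forces $\varphi_\infty=0$. This proves the claim.

\paragraph{\textbf{Loss of memory of the initial state.}}
The smooth solutions on $\cM\cap\{t\geq0\}$ form a Fr\'echet space, in which bounded sets are precompact. We have shown that the operators $\Phi_a^*$ tend to zero pointwise on this space. By the Banach-Steinhaus theorem they are equicontinuous, and they tend to zero uniformly on bounded sets.

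Consider the smooth bisolution
\be
Z(X,X')=L(X)^\nu L(X')^\nu\,(W-W_*)(X,X').
\ee
By equicontinuity, its translates in $X'$ form a bounded family of smooth kernels. Their $X'$-derivatives of any fixed order, with $X'$ in a compact set, are then a bounded set of solutions in $X$. Translation in $X$ sends this set uniformly to zero, which proves Eq.~\eqref{attractor}. If $W$ is self-similar, then $Z$ is translation invariant and must vanish. This proves uniqueness.

For a self-similar state, Eq.~\eqref{growth} holds with no remainder~\cite{Zahn}. The local tensor $V_{\mu\nu}$ comes from the logarithm in the Hadamard parametrix, which is absent for odd $D$. The stress tensors of $W$ and $W_*$ differ by the classical point-split expression applied to $W-W_*$. By Eq.~\eqref{attractor} this difference is $o(e^{(D-2)T})$, completing the proof.

\section{The quantum Garfinkle spacetime}

\paragraph{\textbf{The stress that controls trapping.}}
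Let $a,b$ denote the two non-angular directions of a non-rotating, circularly symmetric spacetime. Its Einstein tensor satisfies $rG_{ab}=g_{ab}\Box_2r-\nabla_a\nabla_br$, so that
\be
\nabla_a\Xi=2r\left(G^c{}_c\nabla_ar-G_{ab}\nabla^br\right).
\ee
Let $k$ be the ingoing null vector with $k\cdot\nabla r=1$. Then $\nabla r=l+\Xi k/2$, where $l$ is null and $k\cdot l=1$. Since $G^a{}_a=2G_{ab}k^al^b$, every ingoing ray obeys the exact equation
\be\label{transport}
\frac{d\Xi}{dr}=r\left(G^a{}_a-\Xi\,G_{ab}k^ak^b\right).
\ee
An untrapped ray can therefore enter a trapped region only if $G^a{}_a>0$ somewhere along it. This is the mechanism behind the three-dimensional no-black-hole theorem~\cite{Ida}. For a massless scalar,
\be\label{trace}
T^a{}_a=-r^{-2}(\partial_\theta\psi)^2,
\ee
which vanishes for the collapsing field $f$ and is never positive classically. Renormalization can reverse the sign, and our second result is that it does.

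\emph{On the light cone of the Garfinkle spacetime with $n\geq2$, every regular state satisfies}
\be\label{casimir}
\langle T^a{}_a\rangle=\frac{\hbar\,\zeta(3)}{8\pi^4r^3}\left[1+\epsilon_n+o(1)\right]\qquad(r\to0).
\ee
\emph{The constants $\epsilon_n$ are positive and independent of the state, with $\epsilon_4<0.141$ and $\epsilon_n=O(\sqrt n\,e^{-2n})$.}

By Eq.~\eqref{growth}, it is enough to compute in the state $W_*$. Take two points on one circle of $\cH$, separated by an angle $\theta\neq0$. They are not causally related, so $\tilde W$ is smooth there. The Killing flow carries them to the bifurcation circle $u=v=0$, where $\tilde W$ is given by the Euclidean Green function. Only the zero Matsubara frequency contributes there, as in Candelas's calculation for a black hole~\cite{Candelas}.

Introduce the Euclidean polar radius $s$ and the variable $q$ by
\be
s=2^{1/n}n\sqrt x,\qquad q=x^n=\tfrac14(s/n)^{2n}.
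\ee
The center is at $s_0=2^{1/n}n$. Here $Q=-1/(4\sinh^2\eta)$, and dividing Eq.~\eqref{radial} by $\kappa^2s^2$ shows that the Green function of $\chi$ obeys
\be
\left(-\Delta_{\mathbf s}-h\,\partial_\theta^2-\beta\right)\cG=\delta^2(\mathbf s)\,\delta(\theta).
\ee
The operator $\Delta_{\mathbf s}$ is the flat Laplacian on the disc $s<s_0$, and
\be
h=\frac{(1+q)^{2-2/n}}{(1-q)^2},\qquad \beta=\frac{q\,(4q)^{1-1/n}}{(1-q^2)^2}.
\ee
The two-point function we need is $W_*=\hbar\,\cG(0,\theta)/r$. Expand
\be
\cG(s,\theta)=\frac1{4\pi^2}\sum_{m\in\mathbb Z}g_{|m|}(s)\,e^{im\theta}.
\ee
Each $g_m$ behaves as $-\ln s+\text{const}$ at $s=0$ and solves
\be
(-\Delta_{\mathbf s}+m^2+P_m)\,g_m=0,\qquad P_m=m^2(h-1)-\beta.
\ee
Smoothness at the center requires $g_m(s_0)=0$.

\paragraph{\textbf{Summing the angular modes.}}
For $n\geq2$ we have $h\geq(1+q)/(1-q)^2$. Also $(4q)^{1-1/n}\leq(1+q)^2$. It follows that
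\be
\frac{2q}{(1-q)^2}\leq h-1\leq\frac{4q}{(1-q)^2},\qquad 0\leq\beta\leq\frac{q}{(1-q)^2}.
\ee
Hence $P_m\geq0$ for $m\geq1$, and the maximum principle gives $g_m\geq0$. The difference $e_m=K_0(ms)-g_m$ is regular at the origin and satisfies
\be\label{em}
(-\Delta_{\mathbf s}+m^2)\,e_m=P_mg_m\geq0,\qquad e_m(s_0)>0.
\ee
A second use of the maximum principle gives
\be
0\leq g_m\leq K_0(ms),\qquad d_m\equiv e_m(0)>0.
\ee

To bound $d_m$ from above, apply Green's formula to Eq.~\eqref{em} on the disc $s\leq n$. With $c_m=K_0(mn)/I_0(mn)$,
\be
d_m=\frac{e_m(n)}{I_0(mn)}+\int_0^n\!\left[K_0(ms)-c_mI_0(ms)\right]P_mg_m\,s\,ds.
\ee
The first term is at most $c_m$. The bounds $K_0(z)\leq\sqrt{\pi/2z}\,e^{-z}$ and $I_0(z)\geq e^z/\sqrt{2\pi z}$, valid for $z\geq2$, give $c_m\leq\pi e^{-2mn}$. In the integral $q\leq1/4$, so $P_m\leq\frac{16}{9}m^2(s/n)^{2n}$. Using~\cite{GR}
\be
\int_0^\infty z^{2n+1}K_0(z)^2\,dz=\frac{2^{2n-1}(n!)^4}{(2n+1)!},
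\ee
we find
\be\label{dm}
0<d_m\leq\pi e^{-2mn}+\frac{2^{2n+3}(n!)^4}{9\,(2n+1)!\,(mn)^{2n}}.
\ee
In particular, $\sum m^2d_m$ converges for $n\geq2$.

The Bessel functions sum to the images of a flat cylinder~\cite{GR},
\begin{align}
&\frac1{2\pi^2}\sum_{m\geq1}K_0(ms)\cos m\theta\nonumber\\
&\quad=\frac{\gamma_E+\ln(s/4\pi)}{4\pi^2}+\frac1{4\pi\sqrt{s^2+\theta^2}}\nonumber\\
&\qquad+\frac1{4\pi}\sum_{j\neq0}\left[\frac1{\sqrt{s^2+(\theta-2\pi j)^2}}-\frac1{2\pi|j|}\right],
\end{align}
and the $\ln s$ cancels against $g_0$. The remainders $e_m(s)$ are bounded uniformly in $m$ and $s$. Indeed, $e_m\leq K_0(1)$ for $ms\geq1$. For $ms\leq1$, Eq.~\eqref{em} makes $e_m/I_0(ms)$ non-increasing, so $e_m\leq d_mI_0(1)$. We may therefore let $s\to0$ term by term, as a distribution in $\theta$. Both sides of the resulting identity are continuous for $\theta\neq0$, and expanding at small $\theta$ gives
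\begin{align}\label{expansion}
\cG(0,\theta)={}&\frac1{4\pi|\theta|}+\text{const}\nonumber\\
&+\left[\frac{\zeta(3)}{16\pi^4}+\frac1{4\pi^2}\sum_{m\geq1}m^2d_m\right]\theta^2+o(\theta^2).
\end{align}

It remains to renormalize. In three dimensions the Hadamard parametrix is a smooth function divided by the geodesic distance. One subtracts it and applies the classical point-split expression, with no anomaly term~\cite{DF}. For two points on a symmetry circle, the parametrix is $1/|\theta|$ times a smooth even function of $\theta$. It contains only odd powers of $|\theta|$ and leaves the $\theta^2$ term of Eq.~\eqref{expansion} unchanged.

By Eq.~\eqref{trace}, $\langle T^a{}_a\rangle$ is therefore $2\hbar/r^3$ times the bracket in Eq.~\eqref{expansion}. This is Eq.~\eqref{casimir}, with
\be
\epsilon_n=\frac{4\pi^2}{\zeta(3)}\sum_{m\geq1}m^2d_m>0.
\ee
For $n=4$, Eq.~\eqref{dm} reads $d_m\leq\pi e^{-8m}+1/(315\,m^8)$. Then $\sum m^2d_m<4.29\times10^{-3}$ and $\epsilon_4<0.141$. Stirling's formula gives the large-$n$ estimate.

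\paragraph{\textbf{Backreaction and horizon formation.}}
Consider $N$ quantum scalars in a circularly symmetric regular state, with
\be
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G_N\left(T_{\mu\nu}[f]+N\langle T_{\mu\nu}\rangle\right).
\ee
We linearize about the Garfinkle solution with $n\geq2$. The small quantities are $\Lambda$, the change in the classical data, and the length
\be
\ell_q\equiv NG_N\hbar.
\ee
We allow any circularly symmetric perturbation that is smooth up to $\cH$.

By Eq.~\eqref{Xi0}, both $\Xi$ and its gradient vanish on $\cH$ in the background. The first-order value of $\Xi$ on $\cH$ is therefore gauge invariant. The background also has $G^a{}_a=0$, so the perturbations of $k$, $r$ and $G_{ab}k^ak^b$ all drop out of Eq.~\eqref{transport}. Equation~\eqref{scalar} gives $r^2G_{ab}k^ak^b=1-\kappa$ on $\cH$, and we obtain a closed equation,
\be
\frac{d}{dr}\left(r^{1-\kappa}\,\Xi\right)=r^{2-\kappa}\left(8\pi G_NN\langle T^a{}_a\rangle-2\Lambda\right).
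\ee
Inserting Eq.~\eqref{casimir} and integrating inward from an initial radius $r_i$ gives our third result,
\be\label{main}
\Xi=B\left(\frac{r_i}{r}\right)^{1-\kappa}-\frac{2\Lambda r^2}{3-\kappa}-\alpha_n\frac{\ell_q}{r}\left[1+o(1)\right],
\ee
where
\be
\alpha_n=\frac{2n\,\zeta(3)}{\pi^3}(1+\epsilon_n),\qquad 0.310<\alpha_4<0.354.
\ee
The constant $B$ is the initial value of $\Xi+2\Lambda r^2/(3-\kappa)$. The remainder depends only on the state and on $r/r_i$, and it vanishes as $r/r_i\to0$.

The first term has the exponent of the fastest classical growing mode, $1-\kappa=7/8$ for $n=4$~\cite{GG}. Classically, for $\Lambda\leq0$, the light cone becomes trapped at small $r$ exactly when $B<0$. For a generic family of data with parameter $p$ we thus have $B\propto p^*-p$. The quantum term is negative and grows faster than the classical one. \emph{At first order, $\Xi$ therefore becomes negative on $\cH$ for every regular state and every value of $B$.}

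Since $r$ decreases toward the future along $\cH$, these circles are future trapped. By Eq.~\eqref{Xi0}, a small negative value of $\Xi$ on $\cH$ makes the trapped region extend to $x\sim|\Xi|^{1/(2n-1)}$. This is parametrically larger than the first-order displacement of $\cH$, so trapped circles lie strictly inside the light cone.

\paragraph{\textbf{The quantum scaling law.}}
Let $\Lambda<0$. The quasi-local mass is $M=|\Lambda|r^2-\Xi$, and we evaluate it on the marginal circle of $\cH$. Define
\be
r_*^3=\frac{(3-\kappa)\,\alpha_n\ell_q}{2|\Lambda|},\qquad B_*=\frac{\alpha_n\ell_q}{r_*}\left(\frac{r_*}{r_i}\right)^{1-\kappa},
\ee
and $M_*=|\Lambda|r_*^2$. In the limit $r_*/r_i\to0$ at fixed $B/B_*$, setting $\Xi=0$ in Eq.~\eqref{main} gives
\be\label{law}
\frac{B}{B_*}=\left(\frac{M}{M_*}\right)^{-\kappa/2}-\left(\frac{M}{M_*}\right)^{(3-\kappa)/2}.
\ee
The right side decreases monotonically from $+\infty$ to $-\infty$, so each $B$ determines one mass. There are three regimes.

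On the supercritical side, $-B\gg B_*$, we recover $M\propto(p-p^*)^{2/(3-\kappa)}$. For $n=4$ the exponent is $16/23$, the classical value of~\cite{JGC}.

At the classical threshold, $B=0$, the mass is finite:
\be\label{Mstar}
M_*=\left[\tfrac12(3-\kappa)\,\alpha_n\,\ell_q\sqrt{|\Lambda|}\right]^{2/3}.
\ee
For $n=4$ the coefficient of $(\ell_q\sqrt{|\Lambda|})^{2/3}$ lies between $0.58$ and $0.64$. It depends neither on the state nor on the family of data. Each term in Eq.~\eqref{main} is at most of order $M_*\ll1$ at this radius, and $r_*\gg\ell_q$.

On the subcritical side, $B\gg B_*$, the marginal circle has radius
\be\label{sub}
r_h\simeq r_i\left(\frac{\alpha_n\ell_q}{B\,r_i}\right)^{2n}.
\ee
The terms in Eq.~\eqref{main} stay small as long as $r_h\gg\ell_q$, that is, for
\be\label{window}
B\ll(\ell_q/r_i)^{1-1/2n}.
\ee
Throughout this range, data that are classically untrapped on $\cH$ form trapped circles. The trapping threshold is thus lowered across a window whose scale is $\hbar^{7/8}$ for $n=4$, parametrically wider than a shift of order $\hbar$.

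\section{Discussion and Outlook}

\paragraph{\textbf{General lessons.}}
The proposal of~\cite{TW1,TW2} that regularity selects the state holds in the full field theory, in a dynamical form. There are infinitely many regular states, and the contraction drives all of them to $W_*$. This state is thermal in the self-similar time $\tau$, but no external heat bath is involved. Flat space has the form~\eqref{metric} with $\kappa=1$, and there uniqueness identifies $W_*$ with the Minkowski vacuum.

The expectation that the $s$-wave dominates fails on the Garfinkle light cone. In the reduced theory, $\langle T^a{}_a\rangle$ is fixed by an anomaly built from the two-dimensional curvature, $(\nabla r)^2$ and $\Box_2r$. All three vanish on $\cH$ for $n\geq2$, whereas Eq.~\eqref{casimir} does not. Its leading term is the Casimir stress of a circle of circumference $2\pi r$, and the curvature of the interior only strengthens it. Casimir stress is known to dress static singularities in three dimensions with horizons~\cite{LO,EFK,Casals}. Here it acts while the singularity is forming, for any regular initial state.

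\paragraph{\textbf{Is there a mass gap?}}
At the classical threshold, Eq.~\eqref{Mstar} replaces zero mass by a finite universal one. This is not a minimum. By Eq.~\eqref{law}, the mass keeps decreasing as $p$ is lowered through the whole range~\eqref{window}. A smallest mass on $\cH$ at the shifted threshold, of the kind proposed in~\cite{TW1,TW2}, would have to occur at $r_h\lesssim\ell_q$. The linearized equations cannot decide whether it exists.

\paragraph{\textbf{Higher dimensions and echoing.}}
Equations~\eqref{attractor} and~\eqref{growth} do not depend on which matter drives the collapse. They apply, for example, to a quantum scalar on a perfect-fluid critical solution~\cite{EC} whose profile satisfies (a)--(c).

For discrete self-similarity with period $\Delta$ we have only a conditional statement. Suppose that every smooth classical wave obeys $\varphi=O(e^{-\delta T})$ with all derivatives, for some fixed $\delta>0$. The successive differences of $e^{-2\nu j\Delta}\Phi_{j\Delta}^*W$ are rescaled translates of one smooth bisolution. The Banach-Steinhaus argument bounds them by $O(e^{-2\delta j\Delta})$, so the sequence converges, and the same argument makes the limit independent of $W$. Equation~\eqref{growth} then holds with periodic $V_{\mu\nu}$ and $F_{\mu\nu}$. Up to the term $TV_{\mu\nu}$, this is the echoing behavior conjectured in~\cite{Wu2}. We have not proved the required decay on Choptuik's solution.

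Perturbative trapping is special to three dimensions. For the Einstein-scalar system with $D\geq4$, the analogue of Eq.~\eqref{transport} gives $d\Xi/dr=(D-3)/r>0$ at any zero of $\Xi$. A function that is constant or periodic in $\ln r$ cannot have only such zeros, so $\Xi$ does not vanish on $\cH$. An untrapped self-similar interior then has $\Xi$ bounded away from zero, and no correction that is small together with its first derivatives can trap it. In these dimensions, horizon formation in the interior requires non-linear backreaction.

\paragraph{\textbf{Limitations and outlook.}}
We have treated backreaction at first order and have not estimated the non-linear remainder. The semiclassical equation also neglects fluctuations of the stress tensor and of $B$, as is appropriate for large $N$ at fixed $\ell_q$. The identification of the $n=4$ solution with the true critical interior rests on the numerical evidence and conjecture of~\cite{JGC}. Its two additional growing modes do not affect Eq.~\eqref{main}, which is the general first-order solution on $\cH$.

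Finally, trapped circles do not by themselves imply an event horizon when energy conditions fail. Deciding what a distant observer sees requires the exterior analysis begun in~\cite{Wu1} to be repeated with all angular modes. The state $W_*$ and the stress~\eqref{casimir} supply data on the light cone for that problem.

\end{document}
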